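\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\Out}{Out}

\title[Abundance and virtual growth of pseudo-Anosov flows]{Superexponential abundance and virtual growth of pseudo-Anosov flows on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed hyperbolic $3$-manifold carries finitely many pseudo-Anosov flows. We show that their number admits no exponential or factorial bound in the size of a triangulation: some closed hyperbolic manifolds with $t$ tetrahedra carry $2^{ct^2}$ Anosov flows, and as many tight contact structures. We also show that the number of flows grows at least exponentially along suitable finite covers of every closed hyperbolic manifold, and at least factorially along suitable covers of every graph manifold. Finally, arbitrarily many inequivalent Anosov flows can become equivalent in a single double cover.
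\end{abstract}

\maketitle

\section{Introduction}

The Finiteness Conjecture predicts that a closed $3$-manifold carries finitely many pseudo-Anosov flows up to orbit equivalence. For hyperbolic manifolds it was recently proved by Gabai and Li \cite{GL26} and, for Anosov flows, by Bowden and Colin \cite{BC26}. Earlier work treated contact Anosov flows \cite{BM24} and flows without perfect fits \cite{BTZ26}. For transitive flows on graph manifolds, Barthelm\'e and Paulet \cite{BP26} proved it up to a finite cover. None of these statements includes a numerical bound, which leaves the following question.

\begin{ques}\label{ques: how many}
How many pseudo-Anosov flows can a $3$-manifold of a given complexity carry?
\end{ques}

We measure complexity by the least number $t(M)$ of tetrahedra in a triangulation of $M$. There are reasons to guess an exponential answer. The proof in \cite{GL26} starts from the normal branched surfaces of a triangulation, of which there are exponentially many. The number of suspension flows is also at most exponential (Proposition \ref{prop: upper bound}). Our main result shows that this guess is wrong, already for Anosov flows on hyperbolic manifolds.

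\begin{thmintro}\label{thmintro: superexponential}
There is $c>0$ such that, for every large $t$, some closed orientable hyperbolic $3$-manifold $M$ with $t(M)\le t$ carries at least $2^{ct^2}$ pairwise non orbit equivalent Anosov flows.
\end{thmintro}

For comparison, there are only $t^{O(t)}$ ways to glue $t$ tetrahedra. So one manifold can carry far more flows than there are manifolds of its complexity.

\subsection{Further results}

The flows of Theorem \ref{thmintro: superexponential} are skew. They therefore also limit any effective form of the theorem of Colin, Giroux and Honda \cite{CGH09} that a closed atoroidal manifold has finitely many tight contact structures.

\begin{corointro}\label{corointro: contact}
The manifolds of Theorem \ref{thmintro: superexponential} carry at least $2^{ct^2}$ pairwise non diffeomorphic tight contact structures.
\end{corointro}

One can also ask Question \ref{ques: how many} among the finite covers of a fixed manifold, with the degree as the complexity. Here we obtain lower bounds for every hyperbolic manifold and every graph manifold.

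\begin{thmintro}\label{thmintro: hyperbolic covers}
Every closed hyperbolic $3$-manifold has a finite cover $N$, and a constant $c>0$, with the following property. For each $d\geq 1$, some cyclic cover of $N$ of degree $d$ has at least $2^d$ fibered faces, and carries at least $c\,2^d/d$ pairwise non orbit equivalent pseudo-Anosov suspension flows.
\end{thmintro}

By Proposition \ref{prop: upper bound}, exponential growth is the fastest possible for fibered faces and for suspension flows.

By a \emph{graph manifold} we mean a closed, irreducible, non-geometric $3$-manifold all of whose JSJ pieces are Seifert fibered.

\begin{thmintro}\label{thmintro: graph covers}
Every graph manifold has a finite cover $N$, and a constant $c>0$, with the following property. For each $d\geq 1$, some cover of $N$ of degree $d$ carries at least $c\,(d-1)!$ pairwise non orbit equivalent transitive Anosov flows.
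\end{thmintro}

In order to remove the finite cover from their theorem, Barthelm\'e and Paulet ask how many flows can have orbit equivalent lifts to a given finite cover. They note that they know no example where this number exceeds one. We show that it has no bound in terms of the degree.

\begin{thmintro}\label{thmintro: double cover}
For every $n$, every graph manifold has a finite cover carrying $n$ pairwise non orbit equivalent transitive Anosov flows whose lifts to one and the same double cover are all orbit equivalent.
\end{thmintro}

We prove no upper bound for flows other than suspensions. In particular, we do not know whether the exponent in Theorem \ref{thmintro: superexponential} is optimal.

\begin{ques}
Is there a constant $C$ such that every closed $3$-manifold $M$ carries at most $2^{C\,t(M)^2}$ pseudo-Anosov flows up to orbit equivalence?
\end{ques}

\subsection{Earlier work and methods}

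Manifolds with arbitrarily many Anosov flows were first built by B\'eguin, Bonatti and Yu \cite{BBY17}. Hyperbolic examples are due to Bowden and Mann \cite{BoM22} and to B\'eguin and Yu \cite{BY}, and graph manifold examples to Clay and Pinsky \cite{CP}.

Our proof of Theorem \ref{thmintro: superexponential} starts from the idea of Bowden and Mann: lift a geodesic flow by several fiberwise coverings with the same total space, and perform surgery on orbits which are isotopic. Over a closed surface of genus $g$, the degree $k$ of such a covering divides $2g-2$. We work instead over an orbifold with two cone points, whose Seifert invariants are consecutive convergents of a continued fraction. This makes $k$ exponentially large at a linear cost in tetrahedra. We then arrange that the covering can be varied by amounts of order $k/g$, in $2g-2$ independent directions, without changing the surgery link. The resulting flows are told apart by translation numbers for Thurston's slithering \cite{Thu97}, which we compute up to a bounded error in a region that the surgery does not touch. Fiberwise coverings over orbifolds were classified by Geiges and Gonzalo \cite{GG12}; we construct the ones we need directly.

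That the number of fibered faces is unbounded in finite covers follows from work of Long and Reid \cite{LR08} and of Agol \cite{Ago08,Ago13}. Dunfield and Ramakrishnan \cite{DR10} obtained growth rates for particular arithmetic manifolds, including exponential growth for covers of the Whitehead link complement. To prove Theorem \ref{thmintro: hyperbolic covers}, we apply Agol's virtual fibering theorem twice to find two fibrations that can be glued along a closed surface. The gluing is a version, for closed $1$-forms, of spinning along a compact leaf \cite{Gab83}.

Theorems \ref{thmintro: graph covers} and \ref{thmintro: double cover} use the totally periodic flows of Barbot and Fenley \cite{BF13,BF15}. We lift a single such flow to many covers whose total spaces are homeomorphic.

\subsection*{Outline}
Section \ref{sec: preli} states the results that we quote. Theorem \ref{thmintro: superexponential} and Corollary \ref{corointro: contact} are proved in Section \ref{sec: skew}, Theorem \ref{thmintro: hyperbolic covers} in Section \ref{sec: fibrations}, and Theorems \ref{thmintro: graph covers} and \ref{thmintro: double cover} in Section \ref{sec: graph}. These three sections are independent.

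\section{Preliminaries}\label{sec: preli}

We refer to \cite{BM25} for background on pseudo-Anosov flows. An \emph{orbit equivalence} is a homeomorphism taking oriented orbits to oriented orbits. It need not be isotopic to the identity. Allowing time reversal would change our counts by a factor of at most two.

\subsection{Triangulations and symmetries}

A triangulation is a gluing of tetrahedra along faces. Requiring it to be simplicial would change $t(M)$ by a bounded factor.

\begin{lem}\label{lem: Out}
There is $C_0$ such that $|\Out(\pi_1(M))|\le C_0\,t(M)$ for every closed hyperbolic $3$-manifold $M$.
\end{lem}

\begin{proof}
By Mostow rigidity, $\Out(\pi_1(M))$ is the isometry group of $M$. The volume of the quotient orbifold has a universal positive lower bound, by the Kazhdan--Margulis theorem. Straightening a triangulation shows that the volume of $M$ is at most $t(M)$ times that of the regular ideal tetrahedron.
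\end{proof}

We will use the following uniform version of hyperbolic Dehn filling.

\begin{thm}[Hodgson--Kerckhoff \cite{HK05}]\label{thm: HK}
Let $Y$ be an orientable cusped hyperbolic $3$-manifold of finite volume. One can exclude at most $114$ slopes on each cusp so that all remaining Dehn fillings of $Y$ are hyperbolic.
\end{thm}

\subsection{Skew flows and translation numbers}\label{subsec: skew}

An Anosov flow $\phi$ on $M$ is \emph{skew} if it is not orbit equivalent to a suspension and the leaf space $\Lambda$ of its lifted weak stable foliation is a line. All our skew flows have transversely orientable weak foliations. Lifts of geodesic flows of closed oriented hyperbolic orbifolds to finite covers are examples.

By work of Barbot \cite{Bar95} and Fenley \cite{Fen94}, the bifoliated orbit space determines, up to inversion, a fixed point free homeomorphism $\eta$ of $\Lambda$ which commutes with $\pi_1(M)$. The open interval between a leaf $y$ and $\eta(y)$ is equivariantly identified with the set of orbits in $y$. A nontrivial element fixing $y$ fixes exactly one of these orbits.

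We orient $\Lambda$ and choose a coordinate in which $\eta^{\pm1}$ is $y\mapsto y+1$. Thus:
\begin{equation}\label{eq: fixed points}
\text{if $\gamma\neq 1$ fixes $y$, then $\gamma$ has exactly one fixed point in $(y,y+1)$.}
\end{equation}
The \emph{translation number} $\tau_\phi(\gamma)=\lim_{j\to\infty}\gamma^j(y)/j$ is a conjugacy invariant, and
\begin{equation}\label{eq: translation}
|\gamma(y)-y-\tau_\phi(\gamma)|<1\qquad\text{for all }y\in\Lambda .
\end{equation}
If $h$ is an orbit equivalence from $\phi$ to $\phi'$, then $\tau_{\phi'}\circ h_*=\pm\tau_\phi$.

\subsection{Surgery}

On an oriented manifold, a skew flow is either positively or negatively twisted, and this sign is preserved by orientation preserving coverings. The weak stable leaf of a periodic orbit defines its \emph{stable framing}.

\begin{thm}[Fried \cite{Fri83}, Fenley \cite{Fen94}; see also \cite{BI23}]\label{thm: surgery}
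Let $\Phi$ be a skew flow on an oriented manifold $N$, and $L$ a finite union of periodic orbits. There is a sign $\varepsilon$, depending only on the twisting sign of $\Phi$, with the following property. The manifold obtained by surgery with coefficient $\varepsilon$ on each component of $L$, relative to the stable framing, carries a skew flow. Its orbits and weak foliations agree with those of $\Phi$ on $N\smallsetminus L$.
\end{thm}

The new flow is a transitive topological Anosov flow. By Shannon's theorem \cite{Sha}, it is orbit equivalent to a smooth Anosov flow.

\subsection{Fibered cones}\label{subsec: cones}

Let $N$ be closed, oriented and hyperbolic. We identify $H^1(N;\R)$ with $H_2(N;\R)$ and write $x$ for the Thurston norm, whose unit ball is a rational polyhedron. We use the following results.

\begin{enumerate}
\item (Thurston \cite{Thu86}.) The classes of nonsingular closed $1$-forms make up the open cones over certain top-dimensional faces of the unit ball. These are the \emph{fibered cones}. The Euler class $e_C$ of the kernel of such a form depends only on the cone $C$ containing its class. We have $-e_C(a)\le x(a)$, with equality exactly when $a\in\overline C$.
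\item (Fried \cite{Fri79}.) Each fibered cone $C$ has a pseudo-Anosov suspension flow whose cross sections represent exactly the integral classes in $C$. Classes in $C$ are positive on its periodic orbits, and these orbits span $H_1(N;\R)$.
\item (Gabai \cite{Gab83}.) If $p$ is a finite covering, then $x(p^*a)=\deg(p)\,x(a)$. Also, $p^*a$ is fibered if and only if $a$ is.
\item (Agol \cite{Ago08,Ago13}.) Finitely generated subgroups of $\pi_1(N)$ are separable, and $N$ has a finite cover with $b_1\ge2$. Every nonzero rational class pulls back, in some finite cover, to the closure of a fibered cone.
\item (Roussarie, Thurston; see \cite{Thu86} and \cite[Section 9.5]{CC03}.) Given a fibration of $N$ over the circle, a connected oriented incompressible surface is isotopic either to a fiber or to a surface whose only tangencies with the fibers are finitely many saddles.
\end{enumerate}

\subsection{Totally periodic flows}

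Let $\Sigma$ be a compact oriented surface with boundary. A \emph{fatgraph} on $\Sigma$ is an embedded graph onto which $\Sigma$ deformation retracts. Each boundary component of $\Sigma$ retracts to an edge loop, called a \emph{face}. We call the fatgraph \emph{admissible} if it is bipartite and $4$-valent, and its faces are labelled incoming or outgoing so that every edge has one side of each kind.

\begin{thm}[Barbot--Fenley \cite{BF13,BF15}]\label{thm: BF}
Let $N$ be an orientable graph manifold with pieces $\Sigma_v\times S^1$. Suppose that each $\Sigma_v$ has an admissible fatgraph, and that every JSJ torus is outgoing on one side and incoming on the other. Then $N$ carries an Anosov flow which crosses the JSJ tori transversely in these directions, such that:
\begin{enumerate}
\item the orbits contained in a piece are the fibers over the vertices;
\item if a vertex lies on an outgoing (resp.\ incoming) face, then the unstable (resp.\ stable) leaf of its orbit contains a closed curve of the corresponding torus which is isotopic in that torus to a fiber.
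\end{enumerate}
An orbit equivalence between two such flows induces isomorphisms, possibly orientation reversing, between the fatgraphs of corresponding pieces.
\end{thm}

We call the orbits in (1) \emph{vertical}. The last assertion reflects the fact that the fatgraph is a quotient of the tree of lozenges fixed by the fiber. It applies equally to lifts of these flows, with the lifted fatgraphs.

\section{Skew flows on hyperbolic manifolds}\label{sec: skew}

The construction depends on a genus $g\geq3$ and an odd integer $n\geq1$. We set $m=2g$.

\subsection{A surface and a Seifert manifold}

By a theorem of Jeffreys \cite{Jef21}, the stratum $\mathcal H(2g-3,1)$ contains a square-tiled surface $S$ with $m$ squares, a single horizontal cylinder and a single vertical cylinder. Let $A$ and $B$ be their core curves, oriented rightwards and upwards. They cross $m$ times, always with the same sign. They cut $S$ into two discs $R_1$ and $R_2$. The disc $R_i$ has $4w_i$ sides and contains a singularity of angle $2\pi w_i$, where
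\[
w_1=2g-2,\qquad w_2=2,\qquad w_1+w_2=m .
\]
Remove a small open disc around each singularity. Call the resulting surface $S^\circ$, and let $c_1,c_2$ be its boundary circles, oriented counterclockwise around the removed discs. The surface $S^\circ$ deformation retracts to $A\cup B$.

Let $x_0,x_1,\dots,x_m=x_0$ be the crossings in their order along $B$, and $e_i$ the edge of $B$ from $x_{i-1}$ to $x_i$. Let $\nu_i\in\{0,\pm1\}$ be the coefficient of $e_i$ in $\partial R_1$. The curve $A$ does not separate $S$, so some edge $e_{i_1}$ has $R_1$ on one side and $R_2$ on the other; thus $\nu_{i_1}=\pm1$. Only four sides of $R_2$ lie on $B$, and $m\geq 6$, so some edge $e_{i_0}$ has $\nu_{i_0}=0$. Put $I=\{1,\dots,m\}\smallsetminus\{i_0,i_1\}$.

Let $p_j/q_j$ be the convergents of the continued fraction $[0;1000,1000,\dots]$, with $p_1/q_1=1/1000$, and set
\[
(a_1,b_1)=(q_n,p_n),\qquad (a_2,b_2)=(q_{n+1},-p_{n+1}).
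\]
Since $n$ is odd, $a_2b_1+a_1b_2=1$. Define
\[
k=ma_1a_2-a_1-a_2,\qquad K=w_1-\frac{1+b_1k}{a_1}.
\]
Then $K$ is an integer, because $1+b_1k\equiv 1-a_2b_1\equiv0 \pmod{a_1}$. Moreover,
\begin{equation}\label{eq: slopes}
a_1K+b_1k=a_1w_1-1,\qquad -a_2K+b_2k=a_2w_2-1 .
\end{equation}
The first identity is the definition of $K$. The second follows because $a_2$ times the first plus $a_1$ times the second is the definition of $k$. From $q_j\ge1000^j$ and $0<b_1/a_1\le 1/1000$ we get
\begin{equation}\label{eq: sizes}
\frac km\ \ge\ 500\cdot10^{6n},\qquad |K|\le m+1+\frac{k}{1000}\le\frac{k}{500}.
\end{equation}

Let $N$ be the closed manifold obtained from $S^\circ\times\R/k\Z$ by Dehn filling the two boundary tori along the slopes $a_ic_i+b_ih$, where $h$ is the class of the circle factor. We give $N$ the product orientation. We call the second coordinate $\theta$ the \emph{height}, and its direction \emph{vertical}.

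\begin{defi}
Let $\mathcal D$ be the set of vectors $\delta\in\Z^m$ such that
\[
\sum_i\delta_i=0,\qquad \sum_i\nu_i\delta_i=K,\qquad\text{and}\qquad \delta_i\in4\Z,\quad |\delta_i|\le\frac{k}{400m}\quad\text{for } i\in I .
\]
\end{defi}

\begin{lem}\label{lem: count delta}
We have $|\mathcal D|\ge10^{5n(m-2)}$. Every $\delta\in\mathcal D$ satisfies $\sum_i|\delta_i|\le k/50$.
\end{lem}

\begin{proof}
The coordinates indexed by $I$ can be chosen freely, each in at least $k/(1600m)\ge10^{5n}$ ways. The second equation then determines the integer $\delta_{i_1}$, and the first determines $\delta_{i_0}$. Let $s=\sum_{i\in I}|\delta_i|$, so that $s\le k/400$. Then $|\delta_{i_1}|\le|K|+s$ and $|\delta_{i_0}|\le|K|+2s$. The total is at most $2|K|+4s\le k/50$.
\end{proof}

\subsection{A family of coverings}

Let $O$ be a hyperbolic orbifold with underlying surface $S$ and cone points of orders $a_1,a_2$ at the two singularities. Since the cone angles are less than $\pi$, the curves $A$ and $B$ are isotopic, in the complement of the cone points, to simple closed geodesics. Both pairs of curves are in minimal position. After changing the metric by an isotopy, we may therefore assume that $A$ and $B$ are geodesics and that the removed discs are round.

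Let $V$ be the horizontal direction field of the square tiling, normalized to have unit hyperbolic length. Measuring angles from $V$, in full turns, identifies the unit tangent bundle over $S^\circ$ with $S^\circ\times\R/\Z$. The velocity of $A$ has angle $0$. The velocity of $B$ at $x$ has an angle $\beta(x)\in(0,1/2)$.

The manifold $T^1O$ is obtained from $S^\circ\times\R/\Z$ by adding two solid tori. If $f$ is the class of the circle factor, their meridians are
\begin{equation}\label{eq: meridians}
a_ic_i+(a_iw_i-1)f .
\end{equation}
Indeed, a meridian is the image of a constant vector field along the boundary of a uniformizing disc, and it goes $a_i$ times around $c_i$. Along the way, the radial direction makes $a_iw_i$ turns relative to $V$, and the constant field makes $-1$ turn relative to the radial direction.

For $\delta\in\mathcal D$, choose a smooth map $u_\delta\colon S^\circ\to\R/\Z$ which vanishes on $A$ and turns monotonically by $\delta_i$ along each $e_i$. This is possible because $S^\circ$ retracts to $A\cup B$. The degree of $u_\delta$ is $0$ on $B$, is $K$ on $c_1$, and is $-K$ on $c_2$.

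\begin{lem}\label{lem: covering}
The map
\[
\pi_\delta\colon S^\circ\times\R/k\Z\to S^\circ\times\R/\Z,\qquad \pi_\delta(x,\theta)=(x,\theta+u_\delta(x)),
\]
extends to an orientation preserving covering $N\to T^1O$.
\end{lem}

\begin{proof}
On the boundary, $\pi_\delta$ sends $h$ to $kf$, $c_1$ to $c_1+Kf$, and $c_2$ to $c_2-Kf$. By \eqref{eq: slopes}, it sends the filling slopes of $N$ to the classes \eqref{eq: meridians}. A covering between the boundaries of two solid tori which maps a meridian to a meridian with degree one extends to an unbranched covering of the solid tori.
\end{proof}

Let $\Phi_\delta$ be the lift of the geodesic flow by $\pi_\delta$. These flows are skew, and their twisting sign depends neither on $\delta$ nor on $n$. On $S^\circ\times\R/k\Z$, their weak stable foliations are transverse to the vertical direction.

\subsection{The surgered manifold}

For each integer $j$, the curve $A\times\{j\}$ is a periodic orbit of $\Phi_\delta$. Since $u_\delta$ has degree $0$ on $B$, it has a real lift $\tilde u_\delta$ along $B$ with $\tilde u_\delta(x_0)=0$. The curve
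\[
B_\delta=\bigl\{\bigl(x,\ \lfloor k/2\rfloor+\beta(x)-\tilde u_\delta(x)\bigr)\ :\ x\in B\bigr\}
\]
is then a periodic orbit too. By Lemma \ref{lem: count delta}, it lies in $B\times(k/3,2k/3)$.

Sliding along vertical circles gives a diffeomorphism of $N$, supported in $S^\circ\times(k/3,2k/3)$, which takes $B_\delta$ to $B\times\{k/2\}$. We conjugate $\Phi_\delta$ by this diffeomorphism and keep the same notation. Now the link
\[
L=(A\times\{0\})\cup(B\times\{k/2\})
\]
consists of periodic orbits of every $\Phi_\delta$. The vertical direction is still transverse to the weak stable foliation. So, for every $\delta$, the stable framing of $L$ is its framing by the level surfaces.

Theorem \ref{thm: surgery} therefore produces skew flows $\phi_\delta$, $\delta\in\mathcal D$, on a single manifold $M=M_{g,n}$. The region
\[
Q=S^\circ\times[k/12,k/4]\subset M
\]
is affected neither by the sliding nor by the surgery. On $Q$, the orbits and weak foliations of $\phi_\delta$ are the lifts by $\pi_\delta$ of those of the geodesic flow.

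\begin{lem}\label{lem: hyperbolic}
For each $g\ge3$ there is an odd $n\in[g,g+460]$ such that $M_{g,n}$ is hyperbolic.
\end{lem}

\begin{proof}
Surgery with coefficient $\pm1$ on a curve in a level surface, relative to the surface framing, changes the monodromy by a Dehn twist. So the surgery on $L$ turns $S^\circ\times S^1$ into the mapping torus $Y$ of $T_AT_B$ or of its inverse. The manifold $Y$ does not depend on $n$.

By Thurston's construction \cite{Thu88}, $T_AT_B$ is represented by an affine map of the square-tiled surface with derivative
\[
\begin{pmatrix}1&m\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-m&1\end{pmatrix}.
\]
Its trace is $2-m^2<-2$, so the map is pseudo-Anosov and the interior of $Y$ is hyperbolic.

The manifold $M_{g,n}$ is the filling of $Y$ along the slopes $a_ic_i+b_ih$. On each cusp, distinct values of $n$ give distinct slopes. By Theorem \ref{thm: HK}, at most $228$ odd values of $n$ give a non-hyperbolic filling.
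\end{proof}

\begin{lem}\label{lem: triangulation}
There is a universal constant $C_1$ such that $t(M_{g,n})\le C_1(g+n)$.
\end{lem}

\begin{proof}
Decompose $S^\circ$ into $O(g)$ triangles and squares so that each $c_i$ has three edges, and so that each of $A$ and $B$ has an annular neighborhood made of a single row of squares. Take the product with a circle cut into four arcs. A tubular neighborhood of $L$ is then the union of two disjoint rings of $O(g)$ cubes. Remove them.

On the boundary of each ring, the surgery slope goes once in the longitudinal direction and once in the meridional direction. It is therefore represented by a simple edge loop of length $O(g)$. Attach a disc along this loop and cone off the remaining sphere. After subdivision, this gives a triangulation of $Y$ with $O(g)$ tetrahedra.

The two boundary tori of $Y$ have product cell structures independent of $g$. With a bounded number of additional tetrahedra, we change each into a one-vertex triangulation having $c_i$ and $h$ as edges. The slope $a_ic_i+b_ih$ can then be filled by a layered solid torus \cite{JR06}. Its number of tetrahedra is, up to an additive constant, the sum of the partial quotients of $|b_i|/a_i$. This sum is at most $1000(n+1)$.
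\end{proof}

\subsection{Translation numbers}

Fix $\delta\in\mathcal D$. Let $\ell\colon\widetilde M\to\Lambda=\R$ be the projection to the stable leaf space of $\phi_\delta$, with a coordinate as in Section \ref{subsec: skew}. We orient $\Lambda$ so that $\ell$ increases along lifts of upward vertical segments in $Q$. We write $\tau_\delta$ for the translation number.

The surgery changes the action on the leaf space. The next lemma shows that one full turn of a tangent vector in $Q$ nevertheless has length exactly one in $\Lambda$.

\begin{lem}\label{lem: calibration}
Let $x\in A$, and let $j$ be an integer with $[j,j+1]\subset[k/12,k/4]$. Then $\ell$ increases by exactly $1$ along any lift of $\{x\}\times[j,j+1]$.
\end{lem}

\begin{proof}
The annulus $A\times[j,j+1]$ lies in $Q$. Since $u_\delta$ vanishes on $A$, the map $\pi_\delta$ identifies it with the torus of unit vectors based on the geodesic $A$, cut along the curve of velocity vectors. The weak stable foliation traces on this torus a foliation transverse to the fibers. Its holonomy around $A$ is conjugate to the action of a hyperbolic isometry on the circle at infinity, and it fixes only the two directions tangent to $A$. Hence the holonomy on $\{x\}\times[j,j+1]$ fixes exactly the heights $j$, $j+\frac12$ and $j+1$.

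A lift of this segment is transverse to the foliation, so $\ell$ maps it homeomorphically to an interval $[y,y']$. Let $\alpha$ be the deck transformation which corresponds to $A\times\{j\}$ and preserves the lift of the annulus through this segment. Then $\alpha$ acts on $[y,y']$ by the holonomy or its inverse. It thus fixes $y$, $y'$, and exactly one point between them. It also fixes $y+1$ and, by \eqref{eq: fixed points}, exactly one point of $(y,y+1)$. So $y'=y+1$.
\end{proof}

Let $j_0=\lfloor k/6\rfloor$. For $i\in I$, let $\gamma_i$ be the loop in $S^\circ\times\{j_0\}$ which follows $e_i$ from $x_{i-1}$ to $x_i$, and then follows $A$ back to $x_{i-1}$. Its conjugacy class in $\pi_1(M)$ does not depend on $\delta$.

\begin{prop}\label{prop: translation}
For every $\delta\in\mathcal D$ and $i\in I$, we have $|\tau_\delta(\gamma_i)-\delta_i|<2$.
\end{prop}

\begin{proof}
Consider the loop based at $(x_{i-1},j_0)$ made of the following four paths:
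\begin{enumerate}
\item the vertical segment up to $(x_{i-1},\,j_0+\beta(x_{i-1}))$;
\item the orbit segment over $e_i$, which ends at $(x_i,\,j_0+\beta(x_i)-\delta_i)$;
\item the vertical segment from there to $(x_i,j_0)$;
\item the orbit segment in $A\times\{j_0\}$ back to the base point.
\end{enumerate}
Its height stays within $|\delta_i|+1$ of $j_0$. So it lies in $Q$, and it is homotopic in $Q$ to $\gamma_i$.

Lift it to $\widetilde M$. The function $\ell$ is constant along (2) and (4). Since $x_{i-1}$ and $x_i$ lie on $A$, Lemma \ref{lem: calibration} applies to (1) and (3). Along (1), $\ell$ increases by a number in $(0,1)$. Along (3), it changes by $\delta_i$ minus a number in $(0,1)$. Hence a conjugate of $\gamma_i$ moves some point of $\Lambda$ by an amount in $(\delta_i-1,\delta_i+1)$. We conclude by \eqref{eq: translation}.
\end{proof}

\subsection{Proofs of Theorem \ref{thmintro: superexponential} and Corollary \ref{corointro: contact}}

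\begin{proof}[Proof of Theorem \ref{thmintro: superexponential}]
Given $g\geq 3$, choose $n$ as in Lemma \ref{lem: hyperbolic}. By Lemma \ref{lem: triangulation}, $t(M)\le C_2g$ for a universal constant $C_2$.

Two distinct elements of $\mathcal D$ differ by at least $4$ in some coordinate $i\in I$. By Proposition \ref{prop: translation}, the class functions $\tau_\delta$ on $\pi_1(M)$ are therefore pairwise distinct. If $\phi_\delta$ and $\phi_{\delta'}$ are orbit equivalent, then $\tau_{\delta'}$ is the image of $\pm\tau_\delta$ under an element of $\Out(\pi_1(M))$. So each orbit equivalence class contains at most $2|\Out(\pi_1(M))|$ of our flows. By Lemmas \ref{lem: Out} and \ref{lem: count delta}, the number of classes is at least
\[
\frac{10^{10g(g-1)}}{2C_0C_2\,g}.
\]
Given a large $t$, take $g=\lfloor t/C_2\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corointro: contact}]
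By Marty's theorem \cite{Mar}, each skew flow $\phi_\delta$ is orbit equivalent to an Anosov Reeb flow of a contact structure $\xi_\delta$. This flow has no contractible periodic orbit, so $\xi_\delta$ is tight \cite{Hof93}. Anosov Reeb flows of diffeomorphic contact structures are orbit equivalent \cite{BM24}. Hence inequivalent flows give non diffeomorphic contact structures.
\end{proof}

\section{Gluing fibrations in finite covers}\label{sec: fibrations}

In this section, manifolds are closed, oriented and hyperbolic, and we use the results of Section \ref{subsec: cones} freely.

\subsection{Adapted surfaces}

\begin{defi}
A connected oriented incompressible surface $F\subset N$ is \emph{adapted} to a fibered cone $C$ if $e_C([F])=\chi(F)$.
\end{defi}

For any such surface, adapted or not, we have $-e_C([F])\le x([F])\le-\chi(F)$. So an adapted surface satisfies $x([F])=-\chi(F)>0$ and $[F]\in\overline C$. In particular it is nonseparating. In a finite cover, the components of its preimage are adapted to the cone containing the pullback of $C$.

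\begin{lem}\label{lem: position}
Let $F$ be adapted to $C$, and let $a\in C$ be rational. Let $r$ be a collar coordinate for $F$ which increases with the co-orientation. Then $a$ is represented by a nonsingular closed form $\omega$ such that, near $F$, the form $\omega+s\,dr$ is nonsingular for all $s\geq0$.
\end{lem}

\begin{proof}
Take a form defining a fibration in the class $a$. Move it by an isotopy so that $F$ is a fiber or has only saddle tangencies with the fibers. In the first case, the equality $e_C([F])=\chi(F)$ shows that the co-orientations agree. In the second case, let $I_+$ and $I_-$ count the saddles where they agree and disagree. Then
\[
\chi(F)=-(I_++I_-),\qquad e_C([F])=-(I_+-I_-),
\]
so $I_-=0$. In both cases, $\omega$ is nowhere on $F$ a nonpositive multiple of $dr$. This is an open condition.
\end{proof}

\subsection{Two fibrations with a common adapted surface}

\begin{prop}\label{prop: two cones}
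Every closed hyperbolic $3$-manifold has an oriented finite cover $N$ with
\begin{enumerate}
\item distinct fibered cones $C_0,C_1$ and rational classes $a_j\in C_j$;
\item a surface $F$ adapted to both cones;
\item a closed oriented surface $F'$, disjoint from $F$, such that $a_0-a_1$ is a multiple of $[F']$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to finite covers several times. We keep the name $N$ for the current one, and the name $C$ for the cone containing the pullback of $C$.

\smallskip
\noindent\textbf{Step 1.} \emph{We find an adapted surface which is not a fiber.}

We may assume that $N$ is oriented and that $b_1(N)\ge2$. An integral class $v$ on the ray through a vertex of the norm ball is not fibered. After a further cover, $v\in\overline C\smallsetminus C$ for a fibered cone $C$.

Let $R$ be an incompressible norm-minimizing representative of $v$. Since $e_C([R])=\chi(R)$, every component of $R$ is adapted to $C$. If one of them were a fiber, its class would lie in $C$, and so would $v$. Let $F_0$ be any component.

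\smallskip
\noindent\textbf{Step 2.} \emph{We find disjoint adapted surfaces $F,F'$ and a periodic orbit $\gamma$ of the suspension flow of $C$ with $[F](\gamma)=0<[F'](\gamma)$.}

Cutting $N$ along $F_0$ gives a connected manifold $W$ with boundary components $F_0^\pm$. It is not a product, so each $\pi_1(F_0^\pm)$ is a proper subgroup of $\pi_1(W)$ \cite[Theorem 10.2]{Hem76}. By separability, both inclusions remain proper in some finite quotient of $\pi_1(N)$. Pass to the corresponding regular cover. Each component of the preimage of $W$ has at least two boundary components over each of $F_0^\pm$. The graph $\Gamma$ dual to the preimage $\widehat F$ of $F_0$ thus has all valences at least $4$, and $b_1(\Gamma)\ge2$.

The class $[\widehat F]$ is nonzero and lies in $\overline C$, so it is positive on some periodic orbit $\gamma$. Put $\widehat F$ in general position, and say that it meets $\gamma$ in $j$ points. Choose a surjection $H_1(\Gamma;\Z)\to\Z$ which kills the image of $\gamma$, and pass to the induced cyclic cover of $N$ of degree $j+1$.

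There $\gamma$ has a closed lift of degree one, while the preimage of $\widehat F$ has more than $j$ components. The lift therefore misses a component $F$. It has positive algebraic intersection with another component $F'$.

\smallskip
\noindent\textbf{Step 3.} \emph{We produce the second cone.}

Write $f=[F]$ and $f'=[F']$. Choose a rational class $a\in C$ and a rational $s>0$ such that $b=a-sf'$ is negative on $\gamma$. The norm is polyhedral, so for a large integer $r$ it is linear on the cone spanned by $f$ and $b+rf$. Put
\[
b_0=a+(r+1)f\in C,\qquad b_1=b+(r+1)f .
\]
Then $b_0-b_1=sf'$ and $b_1(\gamma)<0$.

By Agol's theorem, there are a finite covering $p\colon N'\to N$ and a fibered cone $C_1$ of $N'$ with $p^*b_1\in\overline{C_1}$. Hence
\[
-e_{C_1}(p^*f)-e_{C_1}(p^*(b+rf))=x(p^*b_1)=x(p^*f)+x(p^*(b+rf)).
\]
Each term on the left is at most the corresponding term on the right. So
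\[
-e_{C_1}(p^*f)=x(p^*f)=-\chi(p^{-1}(F)),
\]
and every component of $p^{-1}(F)$ is adapted to $C_1$. It is also adapted to the fibered cone $C_0$ containing $p^*C$.

Let $\tilde\gamma$ be a periodic orbit covering $\gamma$. Since $C_0$ is open, there is a small rational class $\xi$ such that
\[
a_0=p^*b_0+\xi\in C_0,\qquad a_1=p^*b_1+\xi\in C_1,\qquad a_1(\tilde\gamma)<0 .
\]
Classes in $C_0$ are positive on $\tilde\gamma$, so $C_0\ne C_1$. Finally, $a_0-a_1=s[p^{-1}(F')]$. The proposition holds for $N'$, a component of $p^{-1}(F)$, and the surface $p^{-1}(F')$.
\end{proof}

\subsection{Proof of Theorem \ref{thmintro: hyperbolic covers}}

Take $N$ as in Proposition \ref{prop: two cones}. Let $\omega_0,\omega_1$ be forms given by Lemma \ref{lem: position} for $a_0,a_1$. Choose a collar $U=F\times[-1,1]$, disjoint from $F'$, on which the conclusion of that lemma holds for both forms.

Let $N_d$ be the cyclic cover of degree $d$ dual to $F$. It consists of $d$ copies $W_1,\dots,W_d$ of $N\smallsetminus U$, joined by copies of $U$.

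\begin{lem}\label{lem: splice}
For each $\sigma\in\{0,1\}^d$, there is a nonsingular closed $1$-form $\omega_\sigma$ on $N_d$ which equals $\omega_{\sigma_i}$ on $W_i$.
\end{lem}

\begin{proof}
It suffices to interpolate across $U$ from $\omega_j$ to $\omega_{j'}$, for any $j,j'\in\{0,1\}$. Since $F'$ misses $U$, we have $\omega_{j'}-\omega_j=du$ on $U$ for some function $u$.

Let $\kappa(r)$ be a smooth function equal to $0$ for $r\le-\frac12$ and to $1$ for $r\ge\frac12$. Let $\rho(r)\geq0$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. For $s>0$, consider the closed form
\[
\omega_j+d(\kappa u)+s\rho\,dr .
\]
It equals $\omega_j$ near $r=-1$ and $\omega_{j'}$ near $r=1$. Where $|r|\ge\frac12$, it is nonsingular by Lemma \ref{lem: position}. Where $|r|\le\frac12$, it is positive on $\partial_r$ once $s$ is large.
\end{proof}

Write $e_j=e_{C_j}$. Since $a_0\notin\overline{C_1}$ and $a_1\notin\overline{C_0}$, we have
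\[
-e_0(a_0)>-e_1(a_0),\qquad -e_1(a_1)>-e_0(a_1).
\]
Adding these gives $(e_1-e_0)(a_0-a_1)>0$. Hence $e_0([F'])\neq e_1([F'])$.

On the copy of $F'$ in $W_i$, the Euler class of $\ker\omega_\sigma$ takes the value $e_{\sigma_i}([F'])$. So this Euler class determines $\sigma$, and the forms $\omega_\sigma$ lie in $2^d$ distinct fibered cones.

An orbit equivalence between two suspension flows takes cross sections to cross sections, and hence one cone to the other. Each orbit equivalence class thus accounts for at most $|\Out(\pi_1(N_d))|$ cones. By Lemma \ref{lem: Out} and the inequality $t(N_d)\le d\,t(N)$, this number is $O(d)$. This proves Theorem \ref{thmintro: hyperbolic covers}.\qed

\subsection{An upper bound for suspension flows}

The following is a quick consequence of McMullen's work on the Alexander norm \cite{McM02}.

\begin{prop}\label{prop: upper bound}
A closed oriented hyperbolic $3$-manifold $N$ has at most $81^{t(N)}$ fibered cones. It therefore has at most that many pseudo-Anosov suspension flows up to orbit equivalence.
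\end{prop}

\begin{proof}
Let $t=t(N)$. We may assume that $N$ fibers and that $b_1(N)\geq2$. A triangulation gives a presentation of $\pi_1(N)$ with $2t$ relators of length at most $3$. The Alexander polynomial $\Delta$ is nonzero, and it divides a nonzero minor of the Fox matrix. That minor has at most $3^{2t}$ monomials. The Newton polytope of $\Delta$ is a Minkowski summand of that of the minor, so it has at most $9^t$ vertices.

By \cite{McM02}, on a fibered cone $C$ the norm $x(a)$ equals the maximum of $a(v-v')$ over pairs of vertices of this polytope. So $-e_C=v-v'$ for some pair. The class $e_C$ determines $C$, and $C$ determines the suspension flow \cite{Fri79}.
\end{proof}

\section{Flows on covers of graph manifolds}\label{sec: graph}

\subsection{A first flow}

\begin{lem}\label{lem: first flow}
Every graph manifold has a finite cover $N$ whose pieces are products $\Sigma_v\times S^1$, with $\Sigma_v$ of genus at least $2$, and which carries a transitive Anosov flow $\phi$ as in Theorem \ref{thm: BF}.
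\end{lem}

\begin{proof}
\textbf{Step 1.} By \cite[Lemma 2.1]{KL98}, there is an orientable finite cover whose pieces are products with orientable bases of genus at least $2$. On each piece, choose a class with values in $\Z/4$ which is surjective and is pulled back from the base with its boundary capped off. These classes vanish on the JSJ tori, so they extend to a class on the whole manifold. In the resulting cover $N$, every vertex of the JSJ graph has valence divisible by $4$.

Orient this graph along an Eulerian circuit. It is then strongly connected, and each vertex $v$ has $p_v\ge2$ incoming and $p_v$ outgoing edges.

\smallskip
\noindent\textbf{Step 2.} The four-holed sphere has an admissible fatgraph with two vertices and four edges. Its faces $1,2,3,4$ are alternately incoming and outgoing. Let $G_v$ be the genus of $\Sigma_v$, and let $n=G_v+p_v-1$. Take the cover of degree $n$ whose monodromies around the four holes are $\alpha,\alpha^{-1},\beta,\beta^{-1}$, where $\alpha$ is an $n$-cycle and $\beta$ has $p_v-1$ cycles.

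This cover is connected and has Euler characteristic $-2n$. It has $p_v$ incoming and $p_v$ outgoing faces. So it is homeomorphic to $\Sigma_v$. The single face over hole $1$ and the single face over hole $2$ each pass through every vertex. We call them the \emph{large} incoming and outgoing faces.

Choose an edge of the JSJ graph, from $r$ to $r'$. Choose also a spanning tree directed towards $r$, and a spanning tree directed away from $r'$. Identify $\Sigma_v$ with the surface above, matching incoming and outgoing boundary components, so that:
\begin{itemize}
\item the large outgoing face of $v\neq r$ is on the edge of the first tree leaving $v$;
\item the large incoming face of $v\ne r'$ is on the edge of the second tree entering $v$;
\item the large outgoing face of $r$ and the large incoming face of $r'$ are on the chosen edge.
\end{itemize}
Let $\phi$ be a flow given by Theorem \ref{thm: BF}.

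\smallskip
\noindent\textbf{Step 3.} Suppose that $\phi$ is not transitive. Then it has an attractor and a repeller which are disjoint. The attractor is closed and saturated by unstable leaves, so it meets some JSJ torus $T$ in a union of leaves of the unstable trace. The closed unstable and closed stable leaves on $T$ have different slopes, because the fibers on the two sides do. Hence every unstable leaf on $T$ crosses every closed stable leaf on $T$. It follows that the attractor contains a vertical orbit. Likewise, so does the repeller.

The same crossing property shows that, if the attractor contains a vertical orbit on an outgoing face, then it contains all the vertical orbits on the incoming face glued to it. Following the first tree, it contains a vertical orbit in the piece $r$, and hence all those in the piece $r'$. Following the second tree, it contains every vertical orbit. So it meets the repeller, a contradiction.
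\end{proof}

\subsection{Homeomorphic covers}

Fix $(N,\phi)$ as in Lemma \ref{lem: first flow} and a piece $P=\Sigma\times S^1$. Let $G\geq 2$ be the genus of $\Sigma$, let $X$ be its fatgraph, and let $E$ be the number of edges of $X$. Cap off $\Sigma$ to get a closed surface $\bar\Sigma$, and choose a disc $D\subset\bar\Sigma$ containing all the caps in its interior. The projection $P\to\Sigma$ extends to a map $N\to\bar\Sigma$ which sends $N\smallsetminus P$ into $D$. This map is surjective on fundamental groups.

A subgroup $H<\pi_1(\bar\Sigma)$ of index $d$ defines a cover $\bar\Sigma_H$, and by pullback a connected cover $N_H$ of $N$. Let $\phi_H$ be the lift of $\phi$. It is transitive, since its periodic orbits are dense.

The preimage of $P$ in $N_H$ is a single piece. Its base has genus $d(G-1)+1$, and its fatgraph $X_H$ has $dE$ edges. Every other piece of $N$ lifts homeomorphically. After replacing $N$ by such a cover, we may therefore assume that $P$ has strictly larger genus than all other pieces.

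\begin{lem}\label{lem: covers}
Let $H$ and $H'$ range over the subgroups of index $d$.
\begin{enumerate}
\item Every orientation preserving homeomorphism $\bar\Sigma_H\to\bar\Sigma_{H'}$ is isotopic to one which is covered by a homeomorphism $N_H\to N_{H'}$.
\item At most $4E$ conjugacy classes of subgroups $H$ give flows $\phi_H$ in any one orbit equivalence class.
\end{enumerate}
\end{lem}

\begin{proof}
In each of the two surfaces, the preimage of $D$ consists of $d$ discs. After an isotopy, the homeomorphism matches these discs and commutes on them with the projections to $D$. Over each disc, $N_H$ and $N_{H'}$ contain a copy of the same submanifold of $N$, and we use the identity there. Over the complement of the discs, both are products with $S^1$, and we use the product of the homeomorphism with the identity. This proves (1).

An orbit equivalence from $\phi_H$ to $\phi_{H'}$ matches the pieces of largest genus. By Theorem \ref{thm: BF}, it gives an isomorphism $X_H\to X_{H'}$. Composing with $X_{H'}\to X$, we get a covering of fatgraphs $X_H\to X$, which determines the conjugacy class of $H'$. Since $X_H$ is connected, such a covering is determined by the image of one oriented edge and by whether it preserves the orientation. There are at most $4E$ possibilities.
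\end{proof}

\subsection{Proofs of Theorems \ref{thmintro: graph covers} and \ref{thmintro: double cover}}

\begin{proof}[Proof of Theorem \ref{thmintro: graph covers}]
The group $\pi_1(\bar\Sigma)$ surjects onto a free group of rank two. Send one free generator to the cycle $(1\,2\cdots d)$ and the other to an arbitrary permutation. The stabilizers of $1$ give $d!$ distinct subgroups of index $d$, and hence at least $(d-1)!$ conjugacy classes. By Lemma \ref{lem: covers}, the manifolds $N_H$ are all homeomorphic, and the flows $\phi_H$ fall into at least $(d-1)!/(4E)$ orbit equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro: double cover}]
Let $J$ be the kernel of $\pi_1(\bar\Sigma)\to H_1(\bar\Sigma;\Z/2)$. For each nonzero $z\in H_1(\bar\Sigma;\Z/2)$, let $H_z$ be the preimage of $\{0,z\}$. These are $2^{2G}-1$ distinct normal subgroups of the same index, and each contains $J$ with index two.

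The mapping class group of a closed oriented surface acts transitively on its connected double covers. By Lemma \ref{lem: covers}(1), we can therefore identify all the manifolds $N_{H_z}$ with one manifold $N'$, in such a way that the coverings $N_J\to N_{H_z}$ all correspond to the same double cover of $N'$. The lift of each $\phi_{H_z}$ to this double cover is orbit equivalent to $\phi_J$.

By Lemma \ref{lem: covers}(2), the flows $\phi_{H_z}$ fall into at least $(2^{2G}-1)/(4E)$ orbit equivalence classes. If we first replace $N$ by a cover $N_H$ of large degree, then $G$ and $E$ both grow linearly with the degree, so this number becomes as large as we wish.
\end{proof}

\end{document}
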